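\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\newtheorem{exem}[theo]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\codim}{codim}
\newcommand{\an}{\mathrm{an}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dd}{\mathrm d}
\newcommand{\mup}{\widehat\mu_+^\pi}
\newcommand{\mua}{\widehat\mu^\pi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Equidistribution and second differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of H.~Chen's equidistribution theorem for generic
sequences of small points, for a big line bundle with arbitrary continuous
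metrics and at every place. The differentiability of the arithmetic volume is
replaced by a lower bound for a second difference of volumes of balls. This
bound comes from multiplying sections by a single rational function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An arithmetic equidistribution theorem asserts that the Galois orbits of a
generic sequence of algebraic points have a limit distribution when the heights
of the points are as small as possible. The usual method is the variational
principle of Szpiro, Ullmo and Zhang \cite{SUZ}: perturb one metric, construct a
small section, and evaluate it at the points. The difficulty is to control how
the supply of small sections changes under the perturbation.

Let $X$ be an integral projective scheme over a number field $K$, and let
$\overline L$ be an adelic line bundle on $X$ with continuous metrics. A point
$x\in X(\overline K)$ has a height $h_{\overline L}(x)$, and at each place $v$
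its Galois orbit carries a probability measure $\eta_{x,v}$. Write
$\mup(\overline L)$ for the normalized arithmetic volume and $\mua(\overline L)$
for the normalized sectional capacity (see \S\ref{SubSec:invariants}). We give a
new proof of the following theorem of Chen \cite[\S5.2]{Chen}.

\begin{quote}\it
Let $(x_m)_{m\ge1}$ be a generic sequence in $X(\overline K)$. Suppose either
that $\overline L$ is big and $h_{\overline L}(x_m)\to\mup(\overline L)$, or
that $L$ is big and $h_{\overline L}(x_m)\to\mua(\overline L)$. Then, for every
place $v$ of $K$, the measures $\eta_{x_m,v}$ converge weakly.
\end{quote}

No positivity or smoothness is required of the metrics, and $X$ may be singular.

Chen combines a formal criterion, which translates equidistribution into
differentiability, with the differentiability of the arithmetic volume
\cite{ChenDiff}. The latter rests on arithmetic intersection theory, on
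arithmetic Fujita approximation, and on Yuan's arithmetic Siu inequality
\cite{Yuan}, which in turn uses the arithmetic Hilbert--Samuel formula and
Bergman kernel estimates. Balla\"y and Sombra \cite{BS} recover the theorem from
a more general one, again through semipositive approximations and Yuan's
inequality. A second route is local. Berman and Boucksom \cite{BB} differentiate
volumes of balls of sections at archimedean places by pluripotential theory.
Non-archimedean counterparts for semipositive metrics are proved in
\cite{BGJKM,BGM}, and Chen and Moriwaki \cite{CM} use relative volumes to treat
semiample semipositive bundles over adelic curves. For ample bundles at the
archimedean place, there is also Hajli's approach by theta invariants
\cite{Hajli}.

These proofs compute the first derivative of a volume. For convergence alone,
its value is irrelevant. Let $\lambda_n(g)$ be the normalized change in the
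logarithmic volume of the unit ball of sections of $L^{\otimes n}$ when the
metric of $L$ at $v$ is multiplied by $e^{-g}$. For small $g$, the pigeonhole
principle gives
\[\liminf_{m\to\infty}\int g\,\dd\eta_{x_m,v}\ge\lambda_n(g)-o(1).\]
It is therefore enough to show, for a dense set of functions $f$, that
\begin{equation}\label{Equ:intro}
\lambda_n(tf)+\lambda_n(-tf)\ge-Ct^2-o(1).
\end{equation}
We choose a rational function $\alpha/\beta$ of degree $O(tn)$ whose absolute
value imitates $e^{ntf}$. Multiplication by $\alpha/\beta$ sends the unit ball
essentially into the ball for $tf$, and multiplication by $\beta/\alpha$ sends
it essentially into the ball for $-tf$. The two Jacobians are unknown, but they
cancel. The two maps are defined only on subspaces of relative codimension
$O(t)$. Since the norms differ by a factor $e^{O(tn)}$, the missing directions
cost $O(t^2)$. This gives \eqref{Equ:intro}.

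The argument is the same at all places and uses none of the theories listed
above. Its ingredients are Cramer's rule, Fubini's theorem, the
Stone--Weierstrass theorem, and the order of growth of
$\dim H^0(X,L^{\otimes n})$.

Several steps are borrowed. Section~\ref{Sec:lower} is the variational principle
of \cite{SUZ}, and $\lambda_n$ is the functional studied in \cite{BB,BE}.
Lemma~\ref{Lem:density} is a version of the density of model functions
\cite[Theorem~7.12]{Gubler}. Lemma~\ref{Lem:codim} is the dimension count behind
Siu's geometric inequality \cite[\S2.2]{Laz}. Lemma~\ref{Lem:fubini} comes from
a crude form of the Rogers--Shephard inequality; volumes of balls are compared
with those in a subspace also in \cite[\S4.2]{Finski}. The use of Fekete points
to control a sup norm is classical, and Lev and Ortega-Cerd\`a \cite{LOC}
combine it with a small change of degree to study Fekete points of positive line
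bundles. What I have not found in the literature is the cancellation argument
for \eqref{Equ:intro}.

Section 2 fixes the notation and the test functions. Section 3 proves
\eqref{Equ:intro}, and Section 4 contains the pigeonhole argument. In Section 5
we deduce the theorem, and then relate it to Chen's criterion and describe the
limit measure.

\section{Reminders on adelic line bundles}

We assume that $d=\dim X\ge1$, since for $d=0$ there is only one Galois orbit.
For a place $w$ of $K$, the absolute value $|\cdot|_w$ extends the usual one of
$\Q_w$. We put $n_w=[K_w:\Q_w]$ and $\kappa_w=n_w/[K:\Q]$, and we let $\C_w$ be
the completion of an algebraic closure of $K_w$.

\subsection{Metrics and heights}

Let $X_w^\an$ be the Berkovich space of $X_{K_w}$. It is compact, and the image
of $X(\C_w)$ in it is dense. For complex $w$ it is $X(\C_w)$. For real $w$ it is
the quotient of $X(\C_w)$ by conjugation; passing to this quotient does not
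affect the weak convergence of conjugation-invariant measures.

An \emph{adelic line bundle} $\overline L$ is a line bundle $L$ on $X$ with a
continuous metric $\|\cdot\|_w$ over each $X_w^\an$, almost all of them induced
by one model. For $x\in X(\overline K)$, let $\eta_{x,w}$ be the image in
$X_w^\an$ of the uniform probability measure on the Galois orbit of $x$. If
$s\in H^0(X,L^{\otimes n})$ does not vanish at $x$, then
\begin{equation}\label{Equ:height}
h_{\overline L}(x)=-\frac1n\sum_w\kappa_w\int\log\|s\|_w\,\dd\eta_{x,w}.
\end{equation}
A sequence $(x_m)$ is \emph{generic} if each proper closed subset of $X$
contains $x_m$ for only finitely many $m$.

From now on we fix a place $v$. We write $F=K_v$ and omit the index $v$ from
absolute values and metrics. For $g\in C^0(X_v^\an)$, we denote by
$\overline L(g)$ the result of multiplying the metric at $v$ by $e^{-g}$. Thus
\begin{equation}\label{Equ:twist}
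h_{\overline L(g)}(x)=h_{\overline L}(x)+\kappa_v\int g\,\dd\eta_{x,v}.
\end{equation}

\subsection{Asymptotic invariants}\label{SubSec:invariants}

Put $E_n=H^0(X,L^{\otimes n})$ and $N=N_n=\dim_KE_n$. We use two standard facts
\cite[\S\S1.2, 2.2]{Laz}. For every closed subscheme $Y$ of $X$, one has
$h^0(Y,L^{\otimes n}|_Y)=O(n^{\dim Y})$. If $L$ is big, then $N\ge cn^d$ for
some $c>0$ and all large $n$. Except in Proposition~\ref{Pro:criterion}, we
assume that $L$ is big and that $n$ is large.

Let $S_n$ be the finite set of \emph{effective} sections, that is, of
$s\in E_n$ with $\|s\|_{w,\sup}\le1$ for all $w$. Let $\chi_n$ be the logarithm
of the volume of the adelic unit ball of $E_n\otimes_K\mathbb A_K$, for the Haar
measure that gives $E_n$ covolume $1$. Set
\[\mup(\overline L)=\limsup_{n\to\infty}\frac{\log\#S_n}{[K:\Q]\,nN},\qquad
\mua(\overline L)=\limsup_{n\to\infty}\frac{\chi_n}{[K:\Q]\,nN}.\]
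These are the arithmetic volume and the sectional capacity divided by
$[K:\Q](d+1)\vol(L)$, as in \cite{Chen}. The bundle $\overline L$ is \emph{big}
when $\mup(\overline L)>0$.

Blichfeldt's principle gives
\begin{equation}\label{Equ:blichfeldt}
\mua(\overline L)\le\mup(\overline L).
\end{equation}
Indeed, halve the archimedean radii of the adelic unit ball. By averaging, some
coset of $E_n$ meets the resulting set in at least $2^{-[K:\Q]N}e^{\chi_n}$
points, and the differences of these points belong to $S_n$.

\subsection{Test functions}

Call a function $f\in C^0(X_v^\an)$ \emph{elementary} if
\begin{equation}\label{Equ:elementary}
f=\log\frac{\max_i|a_i|}{\max_i|b_i|},
\end{equation}
where $A$ is a very ample line bundle on $X$ and $(a_i)$, $(b_i)$ are finite
families in $H^0(X_F,A)$, each without common zero. The quotient is computed in
any local trivialization of $A$. By repeating terms, we may give both families
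the same length $r$.

\begin{lemm}\label{Lem:density}
The rational multiples of elementary functions are dense in $C^0(X_v^\an)$.
\end{lemm}

\begin{proof}
Elementary functions form a group, as one sees by exchanging or multiplying
families. This group contains the constants $\log|\rho|$, $\rho\in F^\times$. It
is stable under $f\mapsto\max(f,0)$, by adjoining the $b_i$ to the $a_i$. By the
lattice form of the Stone--Weierstrass theorem, it remains to separate two
points $x\ne y$.

Choose $A$ very ample and $b\in H^0(X_F,A)$ vanishing at neither point. Then $x$
and $y$ are distinct seminorms on the ring of the affine scheme $\{b\ne0\}$.
After replacing $A$ and $b$ by powers, we find a section $a$ such that $|a/b|$
takes different values at $x$ and $y$. Scale $a$ so that the larger value
exceeds $1$. Take sections $e_j$ generating $A$, scaled so that $|e_j/b|\le1$ at
$x$ and $y$. The elementary function given by the families $(a,b,e_1,\dots)$ and
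$(b,e_1,\dots)$ equals $\log\max(|a/b|,1)$ at both points, so it separates them.
\end{proof}

\section{Second differences of volumes}

\subsection{Volumes of balls}

Let $V$ be an $F$-vector space of dimension $N$ with a Haar measure. By a
\emph{ball} we mean the closed unit ball of a norm on $V$, ultrametric if $v$ is
finite. Put $\ell(B)=n_v^{-1}\log\vol(B)$, so that
$\ell(\rho B)=\ell(B)+N\log|\rho|$ for $\rho\in F^\times$. A difference
$\ell(B')-\ell(B)$ does not depend on the Haar measure. We use the same notation
in subspaces and quotients of $V$.

\begin{lemm}\label{Lem:fubini}
Let $B,B'$ be balls in $V$, and let $\rho\in F^\times$ satisfy
$\rho B\subset B'$. For every subspace $W$ of $V$,
\[\ell(B')-\ell(B)\ge\ell(B'\cap W)-\ell(B\cap W)+(\codim W)\log|\rho|-2N\log2.\]
\end{lemm}

\begin{proof}
Let $p:V\to V/W$ be the projection, and take compatible Haar measures. Every
ball $B$ satisfies
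\[\big|\ell(B)-\ell(B\cap W)-\ell(pB)\big|\le N\log2.\]
For finite $v$, the left side is zero because $B$ is a group. For infinite $v$,
the inequality follows from Fubini's theorem: over each point of $pB$, the fibre
of $B$ lies in a translate of $2B\cap W$, and the fibre of $2B$ contains a
translate of $B\cap W$. Apply this to $B$ and to $B'$, and use
$\rho\,pB\subset pB'$.
\end{proof}

We shall take $V=V_n=E_n\otimes_KF=H^0(X_F,L^{\otimes n})$. For
$g\in C^0(X_v^\an)$, define
\[B_n(g)=\{s\in V_n:\ \|s\|\le e^g\text{ on }X_v^\an\},\qquad
\lambda_n(g)=\frac{\ell(B_n(ng))-\ell(B_n(0))}{nN}.\]
The ball $B_n(g)$ increases with $g$, and $\rho B_n(g)=B_n(g+\log|\rho|)$. Since
$\log|F^\times|$ is either $\R$ or a lattice in $\R$, it follows that
\begin{equation}\label{Equ:scaling}
\ell(B_n(g+c))=\ell(B_n(g))+Nc+O(N)\qquad(c\in\R),
\end{equation}
where the implied constant depends only on $F$. Consequently
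\begin{equation}\label{Equ:lipschitz}
|\lambda_n(g)-\lambda_n(g')|\le\|g-g'\|_{\sup}+O(1/n).
\end{equation}

\subsection{Multiplication by a section}

The first lemma shows that the multiples of a section of small degree form a
large subspace.

\begin{lemm}\label{Lem:codim}
Let $A$ be a very ample line bundle on $X$. There is a constant $C_A$ such that,
for all large $n$ and all $k\ge1$,
\[N-h^0(X,L^{\otimes n}\otimes A^{\otimes-k})\le C_A\,kN/n.\]
\end{lemm}

\begin{proof}
Let $Y$ be the divisor of a nonzero section of $A$. Since $K$ is infinite, some
section of $A$ vanishes at no associated point of $Y$. Its $j$-th power embeds
$(L^{\otimes n}\otimes A^{\otimes-j})|_Y$ in $L^{\otimes n}|_Y$. By the
restriction sequence for $Y$, the number
$h^0(X,L^{\otimes n}\otimes A^{\otimes-j})$ therefore drops by at most
$h^0(Y,L^{\otimes n}|_Y)=O(n^{d-1})=O(N/n)$ when $j\ge0$ increases by $1$.
\end{proof}

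The second shows that, as far as sup norms are concerned, one section can do the
work of a generating family.

\begin{lemm}\label{Lem:multiplier}
Let $M$ be a line bundle on $X$, and let $e_1,\dots,e_r\in H^0(X_F,M)$ have no
common zero. For each large $n$ there is $\alpha\in H^0(X_F,M)$ such that every
$u\in H^0(X_F,L^{\otimes n}\otimes M^\vee)$ satisfies
\begin{align}
\|u\alpha\|&\le rN\max_i\|ue_i\|\quad\text{at each point of }X_v^\an,
\label{Equ:upper}\\
\max_i\|ue_i\|_{\sup}&\le4N^2\,\|u\alpha\|_{\sup}.\label{Equ:lower}
\end{align}
In particular, the map $u\mapsto u\alpha$ is injective.
\end{lemm}

\begin{proof}
Let $s_1,\dots,s_N$ be a basis of $V_n$. The function $\|\det(s_i(y_j))\|$ of
$(y_1,\dots,y_N)\in X(\C_v)^N$ is bounded. It is not identically zero, because
$X_{\C_v}$ is reduced and the $s_i$ remain independent over $\C_v$. Choose
$(p_1,\dots,p_N)$ at which it is at least half of its supremum. Cramer's rule
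gives $\|s\|(y)\le2\sum_j\|s\|(p_j)$ for all $s\in V_n$ and $y\in X(\C_v)$.
Hence
\begin{equation}\label{Equ:fekete}
\|s\|_{\sup}\le2N\max_j\|s\|(p_j)\qquad(s\in V_n).
\end{equation}

Trivialize $M$ at each $p_j$. For $c\in\{0,1,\dots,N\}^r$, put
$\alpha_c=\sum_ic_ie_i$, and say that $c$ is \emph{bad at} $p_j$ if
\[|\alpha_c(p_j)|<\frac1{2N}\max_i|e_i(p_j)|.\]
Fix $j$, and let $i$ attain this maximum. Whatever the place $v$, distinct
integers in $\{0,\dots,N\}$ are at distance at least $1/N$. So two distinct
tuples that are bad at $p_j$ cannot differ in the $i$-th coordinate alone. The
proportion of tuples that are bad at $p_j$ is thus at most $1/(N+1)$. As there
are $N$ points, some $c$ is bad at none of them. Take $\alpha=\alpha_c$.

Inequality \eqref{Equ:upper} holds because $|c_i|\le N$. By the choice of $c$,
we have $\|ue_i\|(p_j)\le2N\|u\alpha\|(p_j)$ for all $i$ and $j$. Applying
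\eqref{Equ:fekete} to $s=ue_i$ gives \eqref{Equ:lower}.
\end{proof}

\subsection{The second difference estimate}

\begin{prop}\label{Pro:second}
For each elementary function $f$ there is a constant $C$ such that, for all
$t>0$,
\[\liminf_{n\to\infty}\big(\lambda_n(tf)+\lambda_n(-tf)\big)\ge-Ct^2.\]
\end{prop}

\begin{proof}
Write $f$ as in \eqref{Equ:elementary}. Put $k=\lceil tn\rceil$ and
$U=H^0(X_F,L^{\otimes n}\otimes A^{\otimes-k})$. For $u\in U$ we have, at each
point,
\begin{equation}\label{Equ:ratio}
\max_i\|ua_i^k\|=e^{kf}\max_i\|ub_i^k\|.
\end{equation}
Let $\alpha$ and $\beta$ be the sections of $A^{\otimes k}$ given by
Lemma~\ref{Lem:multiplier} for the families $(a_i^k)$ and $(b_i^k)$
respectively. Set
\[B=B_n(0),\qquad B^\pm=B_n\big({\pm kf}+\log(4rN^3)\big).\]
If $u\beta\in B$, then $\max_i\|ub_i^k\|\le4N^2$ everywhere by
\eqref{Equ:lower}, so $\|u\alpha\|\le4rN^3e^{kf}$ by \eqref{Equ:upper} and
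\eqref{Equ:ratio}. The same reasoning applies with the two families exchanged.
Thus
\[u\beta\in B\ \Longrightarrow\ u\alpha\in B^+,\qquad\qquad
u\alpha\in B\ \Longrightarrow\ u\beta\in B^-.\]
Transport one Haar measure on $U$ to both subspaces $\alpha U$ and $\beta U$ of
$V_n$. The two implications give
\begin{equation}\label{Equ:swap}
\ell(B^+\cap\alpha U)\ge\ell(B\cap\beta U),\qquad
\ell(B^-\cap\beta U)\ge\ell(B\cap\alpha U).
\end{equation}

Both subspaces have the same codimension $q\le N$, and $q\le C_AkN/n$ by
Lemma~\ref{Lem:codim}. Choose $\rho\in F^\times$ with
$-k\|f\|_{\sup}-O(1)\le\log|\rho|\le-k\|f\|_{\sup}$. Then $\rho B\subset B^\pm$,
and Lemma~\ref{Lem:fubini} yields
\begin{align*}
\ell(B^+)-\ell(B)&\ge\ell(B^+\cap\alpha U)-\ell(B\cap\alpha U)-qk\|f\|_{\sup}-O(N),\\
\ell(B^-)-\ell(B)&\ge\ell(B^-\cap\beta U)-\ell(B\cap\beta U)-qk\|f\|_{\sup}-O(N).
\end{align*}
Add these inequalities. By \eqref{Equ:swap}, the four terms involving subspaces
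have a nonnegative sum, so
\[\ell(B^+)+\ell(B^-)-2\ell(B)\ge-2C_A\|f\|_{\sup}\,k^2N/n-O(N).\]
The functions defining $B^\pm$ differ from $\pm ntf$ by $O(\log n)$. Hence
$\ell(B^\pm)=\ell(B_n(\pm ntf))+O(N\log n)$ by \eqref{Equ:scaling}. Dividing by
$nN$ proves the assertion with $C=2C_A\|f\|_{\sup}$.
\end{proof}

\section{A lower bound for the limit inferior of the integrals}\label{Sec:lower}

In this section, $(x_m)$ is a generic sequence and $\mu$ is a real number such
that
\begin{equation}\tag{H}\label{Equ:H}
\mu>0,\qquad\limsup_{m\to\infty}h_{\overline L}(x_m)\le\mu\le\mup(\overline L).
\end{equation}
Fix an infinite set $I$ of integers along which the upper limit defining
$\mup(\overline L)$ is a limit, and put
\[\lambda(g)=\limsup_{n\in I,\ n\to\infty}\lambda_n(g),\qquad H=\mu/\kappa_v.\]
Then $n_v^{-1}\log\#S_n\ge nN(H-o(1))$ for $n\in I$.

\begin{prop}\label{Pro:pigeonhole}
For every $g\in C^0(X_v^\an)$ with $\|g\|_{\sup}<H/2$,
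\[\liminf_{m\to\infty}\int g\,\dd\eta_{x_m,v}\ge\lambda(g).\]
\end{prop}

\begin{proof}
Let $0<\varepsilon<H-2\|g\|_{\sup}$, let $n\in I$ be large, and put
\[c=H+\lambda_n(g)-\varepsilon,\qquad B'=B_n(ng-nc).\]
By \eqref{Equ:lipschitz} we have $c\ge\|g\|_{\sup}$, so $B'\subset B_n(0)$. The
translates $s+B'$, for $s\in S_n$, are therefore contained in $B_n(\log2)$. They
cannot be pairwise disjoint, because \eqref{Equ:scaling} gives
\[n_v^{-1}\log\#S_n+\ell(B')-\ell(B_n(\log2))
\ge nN\big(H+\lambda_n(g)-c-o(1)\big)=nN(\varepsilon-o(1))>0.\]
So two distinct elements of $S_n$ have a difference $s$ that lies in $B'-B'$.
Put $\theta_w=2$ for infinite $w$ and $\theta_w=1$ for finite $w$. The nonzero
section $s\in E_n$ satisfies
\[\|s\|_v\le\theta_v\,e^{n(g-c)},\qquad\|s\|_w\le\theta_w\quad(w\ne v).\]
Since the sequence is generic, $s(x_m)\ne0$ for large $m$, and
\eqref{Equ:height} gives
\[h_{\overline L}(x_m)\ge\kappa_v\Big(c-\int g\,\dd\eta_{x_m,v}\Big)-\frac{\log2}n.\]
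Letting $m\to\infty$ and using \eqref{Equ:H}, we obtain
\[\liminf_{m\to\infty}\int g\,\dd\eta_{x_m,v}\ge c-H-\frac{\log2}{\kappa_vn}
=\lambda_n(g)-\varepsilon-\frac{\log2}{\kappa_vn}.\]
It remains to let $n\to\infty$ in $I$, and then $\varepsilon\to0$.
\end{proof}

\section{Applications}

\subsection{The equidistribution theorem}

\begin{theo}\label{Thm:main}
Let $(x_m)$ be a generic sequence satisfying \eqref{Equ:H} for some real $\mu$.
Then the measures $\eta_{x_m,v}$ converge weakly, for every place $v$. This
applies in particular when $\overline L$ is big and $h_{\overline L}(x_m)$
converges to $\mup(\overline L)$.
\end{theo}

\begin{proof}
Let $f$ be elementary and let $t>0$ be small. Apply
Proposition~\ref{Pro:pigeonhole} to $tf$ and to $-tf$, and then
Proposition~\ref{Pro:second}:
\[t\Big(\liminf_{m\to\infty}\int f\,\dd\eta_{x_m,v}
-\limsup_{m\to\infty}\int f\,\dd\eta_{x_m,v}\Big)
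\ge\lambda(tf)+\lambda(-tf)\ge-Ct^2.\]
Dividing by $t$ and letting $t\to0$ shows that $\int f\,\dd\eta_{x_m,v}$
converges. As the $\eta_{x_m,v}$ are probability measures,
Lemma~\ref{Lem:density} extends the convergence to every continuous $f$.
\end{proof}

\begin{coro}\label{Cor:capacity}
Suppose that $L$ is big, that $(x_m)$ is generic, and that
$h_{\overline L}(x_m)$ converges to $\mua(\overline L)$. Then the measures
$\eta_{x_m,v}$ converge weakly, for every place $v$.
\end{coro}

\begin{proof}
Let $c$ be a constant. By \eqref{Equ:twist} and \eqref{Equ:scaling}, replacing
$\overline L$ by $\overline L(c)$ adds $\kappa_vc$ both to the heights and to
$\mua(\overline L)$. We may thus assume that $\mua(\overline L)>0$. By
\eqref{Equ:blichfeldt}, condition \eqref{Equ:H} then holds with
$\mu=\mua(\overline L)$.
\end{proof}

This completes the proof of the theorem stated in the introduction.

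\subsection{Interpretation by differentiability}

For an adelic line bundle $\overline M$, put
$\varphi(\overline M)=\liminf_mh_{\overline M}(x_m)$. Following
\cite[\S3]{Chen}, say that $\varphi$ is \emph{differentiable} at $\overline L$
in the directions at $v$ if
\[D(f)=\lim_{k\to\infty}\Big(\varphi\big(\overline L^{\otimes k}(f)\big)
-\varphi\big(\overline L^{\otimes k}\big)\Big)\]
exists for all $f\in C^0(X_v^\an)$ and is additive in $f$. We did not need
Chen's criterion above. We include it for completeness, with what is essentially
his argument. It holds for arbitrary $\overline L$ and $(x_m)$.

\begin{prop}\label{Pro:criterion}
Suppose that $\varphi(\overline L)$ is finite. If the $\eta_{x_m,v}$ converge
weakly to $\eta$, then $\varphi$ is differentiable at $\overline L$ in the
directions at $v$, and $D(f)=\kappa_v\int f\,\dd\eta$. Conversely, if
$h_{\overline L}(x_m)$ converges, this differentiability implies that the
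$\eta_{x_m,v}$ converge weakly.
\end{prop}

\begin{proof}
The lower limit of a sum of two sequences is the sum of their lower limits as
soon as one of them converges. In both situations, \eqref{Equ:twist} therefore
gives $D(f)=\kappa_v\liminf_m\int f\,\dd\eta_{x_m,v}$. The first assertion
follows. For the second, the relation $D(-f)=-D(f)$ says that the lower and
upper limits of the integrals agree.
\end{proof}

Although we never computed a derivative, our two estimates show afterwards that
the limit measure is one.

\begin{prop}\label{Pro:limit}
In Theorem~\ref{Thm:main}, the limit measure $\eta$ is given by
\[\int f\,\dd\eta=\lim_{t\to0}\frac{\lambda(tf)}t\qquad(f\in C^0(X_v^\an)).\]
In particular, it does not depend on the sequence $(x_m)$.
\end{prop}

\begin{proof}
For $f$ elementary and $|t|$ small, Propositions \ref{Pro:pigeonhole} and
\ref{Pro:second} give
\[t\int f\,\dd\eta\ge\lambda(tf)\ge-\lambda(-tf)-Ct^2\ge t\int f\,\dd\eta-Ct^2.\]
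This proves the formula for the multiples of $f$. By \eqref{Equ:lipschitz}, the
maps $f\mapsto\lambda(tf)/t$ are $1$-Lipschitz, so the general case follows from
Lemma~\ref{Lem:density}.
\end{proof}

\begin{exem}
Suppose moreover that $L$ is ample and that its metric at $v$ is semipositive.
To recognize $\eta$ as the measure in Yuan's theorem \cite{Yuan}, we quote, here
only, the local Hilbert--Samuel formula \cite[Theorem~A]{BE}: if
$\overline L(g)$ is also semipositive at $v$, then
\[\lim_{n\to\infty}\lambda_n(g)=\frac1{(d+1)(L^d)}\sum_{j=0}^d
\int g\;c_1(\overline L)_v^{\,j}\,c_1(\overline L(g))_v^{\,d-j}.\]
Apply it to $tg$ and let $t\to0^+$. Proposition~\ref{Pro:limit} gives
$\int g\,\dd\eta=\int g\,c_1(\overline L)_v^d/(L^d)$. Such functions $g$ span a
dense subspace, because in Lemma~\ref{Lem:density} one may restrict $A$ to
powers of $L$. Hence $\eta=c_1(\overline L)_v^d/(L^d)$.
\end{exem}

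\begin{rema}
The theorem of \cite{ChenDiff} also differentiates the arithmetic volume in
directions that change the underlying line bundle, and expresses the derivative
as a positive intersection product. We have bypassed that theorem and do not
reprove it. Nor does our argument settle the question raised in \cite{Chen} on
the differentiability of the asymptotic maximal slope, since
Proposition~\ref{Pro:pigeonhole} needs the heights to reach the bound given by
the volume. For equidistribution beyond this case, see \cite{BS}.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BS} F.~Balla\"y and M.~Sombra, \emph{Approximation of adelic divisors
and equidistribution of small points}, arXiv:2407.14978.

\bibitem{BB} R.~Berman and S.~Boucksom, \emph{Growth of balls of holomorphic
sections and energy at equilibrium}, Invent. Math. \textbf{181} (2010), 337--394.

\bibitem{BE} S.~Boucksom and D.~Eriksson, \emph{Spaces of norms, determinant of
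cohomology and Fekete points in non-Archimedean geometry}, Adv. Math.
\textbf{378} (2021); arXiv:1805.01016.

\bibitem{BGM} S.~Boucksom, W.~Gubler and F.~Martin, \emph{Differentiability of
relative volumes over an arbitrary non-Archimedean field}, arXiv:2004.03847.

\bibitem{BGJKM} J.~I.~Burgos Gil, W.~Gubler, P.~Jell, K.~K\"unnemann and
F.~Martin, \emph{Differentiability of non-archimedean volumes and
non-archimedean Monge--Amp\`ere equations}, with an appendix by R.~Lazarsfeld,
arXiv:1608.01919.

\bibitem{Chen} H.~Chen, \emph{\'Equidistribution et diff\'erentiabilit\'e},
arXiv preprint, December 2008.

\bibitem{ChenDiff} H.~Chen, \emph{Differentiability of the arithmetic volume
function}, J. London Math. Soc. \textbf{84} (2011), 365--384; arXiv:0812.2857.

\bibitem{CM} H.~Chen and A.~Moriwaki, \emph{Equidistribution theorem over an
adelic curve}, arXiv:2209.11365.

\bibitem{Finski} S.~Finski, \emph{Kodaira--Iitaka dimension and multiplicity: an
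analytic perspective}, arXiv:2603.22194.

\bibitem{Gubler} W.~Gubler, \emph{Local heights of subvarieties over
non-archimedean fields}, J. Reine Angew. Math. \textbf{498} (1998), 61--113.

\bibitem{Hajli} M.~Hajli, \emph{Arithmetic theta invariants and arithmetic
equilibrium measures}, arXiv:2608.25450.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{LOC} N.~Lev and J.~Ortega-Cerd\`a, \emph{Equidistribution estimates for
Fekete points on complex manifolds}, J. Eur. Math. Soc. \textbf{18} (2016),
425--464.

\bibitem{SUZ} L.~Szpiro, E.~Ullmo and S.~Zhang, \emph{\'Equir\'epartition des
petits points}, Invent. Math. \textbf{127} (1997), 337--347.

\bibitem{Yuan} X.~Yuan, \emph{Big line bundles over arithmetic varieties},
Invent. Math. \textbf{173} (2008), 603--649.

\end{thebibliography}

\end{document}
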